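\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[bookmarks]{hyperref}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\load}{\operatorname{load}}

\begin{document}
\onehalfspacing
\title{Storage allocation with dynamic memory capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the storage allocation problem, requests of given lifetime, size and profit compete for contiguous address ranges in a memory whose capacity varies over time. Even when allowed $1+\eps$ times the capacity of the optimal solution, the best polynomial time algorithm had approximation ratio $\frac32+\eps$, and ratio $1+\eps$ was attainable only in quasi-polynomial time. We attain it in polynomial time. The same method, with no extra capacity at all, gives a polynomial time approximation scheme for the generalized incremental knapsack problem. This settles a question left open by Faenza, Segev and Zhang, whose polynomial time ratio was $2+\eps$.

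Both results rest on an idea that has a counterpart in paging with dynamic capacity: cut time greedily, whenever the activity since the last cut exceeds the capacity available \emph{at that moment}. Doing so separately for each level of profit per unit of size, we can round every solution, at negligible loss, into one in which the levels interact only through a constant number of counters and requests.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article gives approximation schemes for two problems in which data compete for a memory of changing size. Subsection~\ref{sub:problems} recalls the problems and what is known about them, subsection~\ref{sub:idea} explains what they have in common with paging, and subsection~\ref{sub:results} describes our results, section by section.

\subsection{Storage allocation and incremental knapsack}
\label{sub:problems}

In the \emph{storage allocation problem} (SAP) a memory has integer capacity $c(t)$ at each time $t\in\{1,\dots,T\}$. Request $j$ has a lifetime $I_j$ (an interval of times), a positive integer size $p_j$ and a profit $w_j\ge0$. An \emph{allocation} accepts some of the requests, and gives each accepted request an address range $[h_j,h_j+p_j)$ that lies within $[0,c(t))$ for all $t\in I_j$. Requests whose lifetimes meet must receive disjoint ranges. The goal is to maximize the accepted profit. The problem arises whenever a resource must be handed out in contiguous pieces that cannot be moved while in use, as with memory segments or frequency bands.

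SAP is strongly NP-hard \cite{gareyjohnson}. For constant capacity, the approximation ratio\footnote{An algorithm has ratio $\rho\ge 1$ if it always earns at least a fraction $1/\rho$ of the optimal profit. A polynomial time approximation scheme (PTAS) achieves ratio $1+\eps$ in polynomial time for every fixed $\eps>0$.} went from $7$ \cite{unified} to $2+\eps$ \cite{boundeddegree} and then to $\frac{63}{32}+\eps$ \cite{barrier}. For varying capacity it went from $9+\eps$ \cite{constantsap} to $2+\eps$ \cite{twosap}. As in paging, one can also grant the algorithm a little \emph{resource augmentation}: capacity $(1+\eps)c(t)$, against an optimum limited to $c(t)$. In this setting M\"omke and Wiese \cite{barrier} obtain ratio $\frac32+\eps$ in polynomial time, and $1+\eps$ in quasi-polynomial time.

In the \emph{generalized incremental knapsack problem} addresses play no role and capacity only grows: $c(1)\le\dots\le c(T)$. Item $j$ has a positive integer size $p_j$ and can be inserted at most once, at a time of our choice, never to leave. Inserting it at time $t$ earns an arbitrary profit $\pi_{jt}\ge0$, and the items inserted by time $t$ must have total size at most $c(t)$. The problem is strongly NP-hard \cite{bienstock}. A PTAS is known when $\pi_{jt}$ is a value depending only on $j$ times a nonincreasing factor depending only on $t$ \cite{aouad} (see also \cite{malinovic}). For general profits Faenza, Segev and Zhang \cite{gik} obtain ratio $2+\eps$ in polynomial time and $1+\eps$ in quasi-polynomial time, leaving the existence of a PTAS open. To our knowledge, the bounds of \cite{barrier} and \cite{gik} have not been improved.

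The closest relative of both problems is \emph{unsplittable flow on a path} (UFP), which is SAP without the requirement of contiguous, fixed addresses. Grandoni, M\"omke and Wiese \cite{ufpptas} give a PTAS for UFP, concluding a line of work that exploits profit densities \cite{batra} and creates slack by discarding part of an optimal solution \cite{slack}. We use both of these ideas. In UFP, however, the only decision about a request is whether to accept it. In our two problems one must also decide \emph{where} or \emph{when}.

\subsection{Dynamic paging and packing}
\label{sub:idea}

Peserico \cite{peserico} studies paging in a memory of fluctuating capacity. The usual phases, each involving a fixed number of distinct pages, are then of no use. He replaces them with maximal \emph{short} subsequences: those in which no prefix involves more distinct pages than the memory can hold at the end of that prefix. Such a subsequence can only end when its activity has caught up with the capacity of that very moment, however different the capacity was before. A consequence drawn in \cite{peserico} is that the management of a memory can be decoupled from the choice of its capacity.

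A dynamic program for a packing problem needs something similar. It would like to cut time into stretches and pretend that requests begin and end only at the cuts. The resulting error at a time $t$ is at most the total size of the requests that really begin or end in the stretch around $t$, and it must be small compared to the load \emph{at $t$}. On the other hand, a cut at $t$ forces one to give up some of the requests alive there, and so has a price that also depends on the load \emph{at $t$}. Greedily chosen stretches, which resemble maximal short subsequences, reconcile the two needs. They keep the error small everywhere, and each contains enough activity to pay for the cut that ends it.

We then give every class of requests of similar density a memory of its own, whose capacity changes only at the cuts of that class. Choosing the requests of a class becomes a knapsack problem in a constant number of dimensions, and the dynamic program is left to choose the capacities.

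\subsection{Our results}
\label{sub:results}

Section~\ref{sec:formal} defines a packing problem general enough for both applications. There are a constant number of memory banks, and each item can be served in several ways.

Section~\ref{sec:short} develops the greedy cuts for this problem. It shows that, after discarding a negligible part of any solution, time can be cut into a hierarchy of intervals that approximates the solution well at every instant (theorem~\ref{thm:structure}).

Section~\ref{sec:dp} searches all such hierarchies in polynomial time. The result is an algorithm that earns almost as much as any solution leaving a little room to spare (theorem~\ref{thm:master}).

Section~\ref{sec:sap} derives \emph{a PTAS for storage allocation with resource augmentation $1+\eps$} (theorem~\ref{thm:sap}). Section~\ref{sec:gik} derives \emph{a PTAS for generalized incremental knapsack}, without augmentation (theorem~\ref{thm:gik}). Both algorithms are deterministic, and neither needs any bound on sizes, profits or capacities. The only external result used in the proofs is a theorem of Buchsbaum et al.\ \cite{dsa}, stated in section~\ref{sec:sap}. We also make repeated use of the standard shifting technique \cite{baker}.

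Section~\ref{sec:end} closes with the limits of the method and some questions it raises.

\section{Some notation: banks, options and room to spare}
\label{sec:formal}

An \emph{interval} is a nonempty set of consecutive times in $\{1,\dots,T\}$. Between any two consecutive times lies a \emph{boundary}, and an interval \emph{crosses} the boundary if it contains both times.

\begin{definition}
\label{def:instance}
A \emph{banked instance} has $m$ banks and $n$ items. Bank $i$ has capacity $c_i(t)\ge0$ at time $t$. Item $j$ has a positive integer size $p_j$, a positive rational \emph{worth} $W_j$, an \emph{anchor} time $a_j$, and an explicit list of \emph{options}. An option $o$ of item $j$ consists of an interval $I_o$ containing $a_j$, a nonempty set of banks that $o$ \emph{uses}, and a profit $w_o\in[0,W_j]$.
\end{definition}

An option inherits the size $p_o$ and the worth $W_o$ of its item, and it is \emph{alive} during $I_o$. We say that an option meets an interval, or crosses a boundary, if $I_o$ does. We write $p(\cdot)$, $w(\cdot)$ and $W(\cdot)$ for total size, profit and worth. A \emph{selection} is a set $Z$ of options of distinct items. Denote by $\load_i(Z,t)$ the total size of the options in $Z$ that are alive at $t$ and use bank $i$. Then $Z$ is \emph{feasible} if $\load_i(Z,t)\le c_i(t)$ for all $i$ and $t$. Some restriction on the intervals of an item, such as the anchor, is necessary: with arbitrary alternative intervals the problem is APX-hard already for unit sizes, profits and capacity \cite{spieksma}.

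\begin{definition}
\label{def:roomy}
Fix an integer $K\ge0$ and a selection $Z$. Among the options of $Z$ alive at $t$, the $K$ largest (all of them if there are fewer, with ties broken arbitrarily) are \emph{big at $t$}, and the others are \emph{ordinary at $t$}. The \emph{tail} $\ell_t(Z)$ is the total size of the options ordinary at $t$. The selection is \emph{$(K,\kappa)$-roomy} if
\[
\load_i(Z,t)+\kappa\,\ell_t(Z)\le c_i(t)\qquad\text{for all $i$ and $t$.}
\]
\end{definition}

Note that the same option can be big at some times and ordinary at others. We shall use $K=0$ for storage allocation, where the spare room comes from resource augmentation. We shall use $K>0$ for incremental knapsack, where it must come from the solution itself.

\section{Short intervals show where time can be cut cheaply}
\label{sec:short}

Suppose that every time $t$ has an \emph{activity} $\mu(t)\ge0$ and an \emph{allowance} $r(t)\ge 0$, and let $\mu(J)=\sum_{t\in J}\mu(t)$. The following matches, and takes its name from, the definition of \cite{peserico}, with activity in place of the number of distinct pages and allowance in place of capacity.

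\begin{definition}
\label{def:short}
An interval $[s,u]$ is \emph{short} if $\mu([s,t])\le r(t)$ for every $t\in[s,u]$.
\end{definition}

No matter how the allowance fluctuates, we have:

\begin{lemma}
\label{lem:cuts}
There is a set $P$ of times with $\sum_{t\in P}r(t)\le2\mu([1,T])$, such that every interval $J$ disjoint from $P$ satisfies $\mu(J)\le2r(t)$ for all $t\in J$.
\end{lemma}

\begin{proof}
Start with $s=1$. Find the first $t\ge s$ with $\mu([s,t])>r(t)$, mark it, and repeat with $s=t+1$; stop when there is no such $t$. The intervals $[s,t]$ found in this way are disjoint, so the allowances of the marked times add up to at most $\mu([1,T])$. An interval $J$ with no marked time lies within a short interval, so $\mu(J\cap[1,t])\le r(t)$ for all $t\in J$.

Now do the same with time reversed, obtaining a second set of marks and the bound $\mu(J\cap[t,T])\le r(t)$. Let $P$ be the union of the two sets.
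\end{proof}

We apply the lemma once for every level of density. Fix an integer $\gamma\ge1$ and let $M=2^\gamma$. Given a \emph{shift} $\phi\in\{0,\dots,\gamma-1\}$, let $\rho_b=2^\phi M^b$ for every integer $b$. The \emph{band} of item $j$, and of its options, is the least $b$ with $W_j/p_j\le\rho_b$. We write $b(o)$ for the band of option $o$. From now on $b$ ranges only over the (at most $n$) bands containing some item.

\begin{theorem}
\label{thm:structure}
Let $Z$ be a selection, and let $K\ge0$ and $\alpha>0$. There exist a shift $\phi$, a set $Z'\subseteq Z$ with $W(Z\setminus Z')\le\frac{24}{\alpha\gamma}W(Z)$, and for every band $b$ two partitions of time into intervals, called \emph{$b$-blocks} and \emph{$b$-parts}, with the following properties.
\begin{enumerate}
\item Every $b$-block is a union of fewer than $2M$ $b$-parts. Every $b$-part is a union of $b'$-blocks for each band $b'<b$.
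\item Every boundary between two $b$-blocks is crossed by at most $K$ options of $Z'$ of band at most $b$.
\item For every $t$, the options $o\in Z'$ that are not alive at $t$, but meet the $b(o)$-part containing $t$, have total size at most $4\alpha\,\ell_t(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let us first choose the shift. If $2^e$ is the least power of $2$ that is at least $W_o/p_o$, then as $\phi$ varies $\rho_{b(o)}$ takes each of the values $2^e,\dots,2^{e+\gamma-1}$ once. Its average is thus less than $\frac{2M}{\gamma}\cdot\frac{W_o}{p_o}$. Writing $Z_b$ for the options of $Z$ in band $b$, we can therefore fix $\phi$ so that:
\begin{equation}
\label{eqn:inflation}
\sum_b\rho_b\,p(Z_b)\le\frac{2M}{\gamma}W(Z).
\end{equation}

The allowance of a band will depend on its own load and, with a geometric discount, on that of the bands below it. With ``big'' and ``ordinary'' always referring to $Z$, let:
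\begin{equation}
\label{eqn:lambda}
\lambda_b(t)=\sum_{\substack{o\text{ ordinary at }t\\ b(o)\le b}}2^{\,b(o)-b}\,p_o,
\qquad\text{so that}\qquad
\sum_b\lambda_b(t)\le2\ell_t(Z).
\end{equation}
Let every option $o\in Z_b$ contribute $p_o$ to the activity $\mu_b$ of the first time of $I_o$, and $p_o$ to that of the last. The total activity is $2p(Z_b)$. Lemma~\ref{lem:cuts}, with allowance $\alpha\lambda_b(t)$, gives a set $P_b$ such that:
\begin{equation}
\label{eqn:price}
\sum_{t\in P_b}\lambda_b(t)\le\frac{4}{\alpha}\,p(Z_b).
\end{equation}
Number the times of $P_b$ in increasing order, and group them into $M$ (possibly empty) classes by their number modulo $M$. Let $P'_b$ be the class with the least sum of $\lambda_b$. That sum is at most $\frac{4}{\alpha M}p(Z_b)$, and an interval disjoint from $P'_b$ contains fewer than $M$ times of $P_b$.

Let $Q_b=P'_b\cup\bigcup_{b'>b}P_{b'}$. The $b$-blocks are the singletons $\{t\}$ with $t\in Q_b$, together with the maximal intervals disjoint from $Q_b$. The $b$-parts are defined in the same way from $Q_b\cup P_b$. Since $Q_b\cup P_b\subseteq Q_{b'}$ for $b'<b$, property (1) follows.

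Obtain $Z'$ by discarding every option $o$ that is ordinary at some time of $Q_{b(o)}$. A boundary between $b$-blocks is adjacent to some $t\in Q_b$. An option $o\in Z'$ of band at most $b$ that crosses the boundary is alive at $t$, and $t\in Q_{b(o)}$, so $o$ is big at $t$. This proves property (2).

Let us bound the discarded worth. The options of band $b$ that are ordinary at $t$ have total worth at most $\rho_b\lambda_b(t)$. If instead $b(o)<b$, then
\[
W_o\le\rho_bM^{\,b(o)-b}p_o\le\frac2M\,\rho_b\,2^{\,b(o)-b}p_o,
\]
so the options of bands below $b$ that are ordinary at $t$ have total worth at most $\frac2M\rho_b\lambda_b(t)$. By \eqref{eqn:price} and \eqref{eqn:inflation}:
\[
\begin{split}
W(Z\setminus Z')&\le\sum_b\rho_b\Big(\sum_{t\in P'_b}\lambda_b(t)+\frac2M\sum_{t\in P_b}\lambda_b(t)\Big)\\
&\le\frac{12}{\alpha M}\sum_b\rho_b\,p(Z_b)\le\frac{24}{\alpha\gamma}W(Z).
\end{split}
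\]

Finally, let $J$ be the $b$-part containing $t$. If $J=\{t\}$, every option meeting $J$ is alive at $t$. Otherwise $J$ is disjoint from $P_b$, so $\mu_b(J)\le2\alpha\lambda_b(t)$. An option that meets $J$ but is not alive at $t$ has its first or last time in $J$. Such options of band $b$ therefore have total size at most $2\alpha\lambda_b(t)$. Summing over $b$ and using \eqref{eqn:lambda} proves property (3).
\end{proof}

The discount in \eqref{eqn:lambda} serves two purposes. It is steep enough for the errors of all bands to form a geometric series. It is also much gentler than the decay of the densities, which is why a band can afford to cut all lower bands at \emph{every} time of $P_b$, while cutting itself at only one time in $M$.

\section{Once time is cut, selection decouples from capacity allocation}
\label{sec:dp}

Theorem~\ref{thm:structure} suggests deciding the bands from the densest down. Within one of its blocks, a band needs to know only two things: how much capacity the denser bands have reserved in each bank, and which few options cross the ends of the block. The main result of this section is:

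\begin{theorem}
\label{thm:master}
Fix $m$, $K$, $\kappa\in(0,1]$ and $\eps>0$. There is a polynomial time algorithm that, given a banked instance with $m$ banks, returns a feasible selection whose profit is at least $w(Z)-\eps W(Z)$ for every $(K,\kappa)$-roomy selection $Z$.
\end{theorem}

\begin{proof}
Let $\alpha=\kappa/5$, $\gamma=\lceil24/(\alpha\eps)\rceil$ and $M=2^\gamma$. The algorithm tries each of the $\gamma$ shifts and keeps the best result. We define a class of \emph{plans}, and show in turn that plans yield feasible selections, that the best plan can be found in polynomial time, and that some plan is profitable enough.

Reserved capacity is recorded in rounded counters, in the spirit of \cite{ibarrakim}. Let $L=\lceil4n/\alpha\rceil$. Let $V$ consist of $\infty$ and of all numbers
\[
p(F)+a\,2^e,
\]
where $F$ is a set of at most $K$ items, and $a,e$ are integers with $0\le a\le L$ and $1\le2^e\le\sum_jp_j$. The size of $V$ is polynomial in the length of the input. To \emph{charge} an option to a counter means to add its size to the counter, and then round up to the nearest element of $V$.

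A \emph{state} $(b,J,v,C)$ consists of a band $b$, an interval $J$, a vector $v\in V^m$ with one counter per bank, and a \emph{list} $C$. The list holds at most $2MK$ options of distinct items, all of band at most $b$ and all meeting $J$. We add below the lowest band a dummy band with no items. Its states are \emph{final}, and a final state is \emph{valid} if $v_i\le c_i(t)$ for every bank $i$ and every $t\in J$. A state that is not final admits three kinds of move.

\begin{itemize}
\item \emph{Declare.} If the list is not full, choose an option $o$ of band at most $b$, with $I_o\subseteq J$, whose item has no option in $C$. The only child is $(b,J,v,C\cup\{o\})$.

\item \emph{Split.} Partition $J$ into two intervals. Each interval $J'$ gives the child $(b,J',v,C')$, where $C'$ holds the options of $C$ meeting $J'$.

\item \emph{Settle.} Partition $J$ into fewer than $2M$ intervals. Choose a set $Y$ of options of band $b$, with intervals contained in $J$, that belong to distinct items having no option in $C$. Each interval $J'$ of the partition gives a child $(b^-,J',v',C')$. Here $b^-$ is the next lower band, and $C'$ holds the options of $C$ that meet $J'$ and have band below $b$. The counter $v'_i$ is obtained from $v_i$ by charging, in the order of their items, all options of band $b$ in $C\cup Y$ that meet $J'$ and use bank $i$.
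\end{itemize}

A \emph{plan} is a tree of states generated by these moves, all of whose leaves are valid final states. Its root has the highest band, the interval $[1,T]$, zero counters and an empty list. Its profit is the total profit of the options chosen in its declare and settle moves.

\emph{Plans yield feasible selections.} For every $t$, the states of a plan whose interval contains $t$ form a path from the root to a leaf, which we call the path of $t$. An option of item $j$ can be chosen only on the path of $a_j$, and only until the band of $j$ is settled on that path. If it is chosen by a declare move then, since it is alive at $a_j$, it stays in the list along the path until its band is settled. Hence no item is chosen twice.

Now let $o$ be a chosen option that is alive at $t$. It was chosen on the path of $t$, and it belongs to $C\cup Y$ when its band is settled on that path. At that point it is charged to the counter of every bank it uses. Since counters are only rounded up and the leaf is valid, no bank is overloaded at $t$.

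\emph{The best plan can be found in polynomial time.} There are polynomially many states. Every move lowers the band, or keeps the band and shrinks the interval, or keeps both and lengthens the list. We can thus compute, from the final states upwards, the best profit obtainable below each state ($-\infty$ if the state cannot be completed).

A state has polynomially many declare and split moves, and polynomially many partitions for a settle move. Given the partition, the children depend on $Y$ only through their counters, of which there are fewer than $2Mm$. So we scan the items of band $b$ in order, keeping for each vector of values of these counters the most profitable way of reaching it. If the current item has an option in $C$, that option is charged and earns nothing new. Otherwise we either skip the item, or choose one of its options contained in $J$. The table has at most $|V|^{2Mm}$ entries at each step.

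\emph{Some plan is profitable enough.} Let $Z$ be $(K,\kappa)$-roomy, and take the shift, the set $Z'$, the blocks and the parts given by theorem~\ref{thm:structure}. By the choice of $\gamma$, we have $w(Z')\ge w(Z)-\eps W(Z)$. We build a plan that chooses exactly $Z'$. At the root, and after each split or settle move, we maintain this invariant: $J$ is a union of $b$-blocks, and $C$ consists of the options of $Z'$ of band at most $b$ that cross one of the boundaries at the ends of $J$.

If $J$ contains several $b$-blocks, pick a boundary between two of them. Declare the options of $Z'$ of band at most $b$ that cross it and are not yet in $C$; by the invariant, they lie within $J$. Then split $J$ at that boundary.

If $J$ is a single $b$-block, declare the options of $Z'$ of band below $b$ that cross a boundary between two $b$-parts of $J$ and are not yet in $C$. Then settle, partitioning $J$ into its $b$-parts and taking for $Y$ the options of $Z'$ of band $b$ contained in $J$.

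By property (1) both steps preserve the invariant. Every option in the list crosses one of at most $2M$ boundaries, and by properties (1) and (2) each of them accounts for at most $K$ options, so the list never overflows. Every option of $Z'$ is chosen: by a settle move if it lies within a block of its band, and by a declare move otherwise.

It remains to check that the leaves are valid. Fix a time $t$ and a bank $i$, and let $\ell=\ell_t(Z)$. Along the path of $t$, counter $i$ is charged once with each option $o\in Z'$ that uses bank $i$ and meets the $b(o)$-part containing $t$. By property (3), those among these options that are not alive at $t$ have total size at most $4\alpha\ell$.

We claim that each of the at most $n$ roundings adds at most $\alpha\ell/n$. If this holds for the earlier roundings, then the value about to be rounded is $p(F)+y$, where $F$ consists of the items charged so far whose options are big at $t$, and $y$ is an integer with
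\[
0\le y\le\ell+4\alpha\ell+\alpha\ell\le2\ell.
\]
Let $e\ge0$ be the least integer with $2^eL\ge2\ell$; note that $2^e\le\max(1,\ell)$. Rounding $y$ up to a multiple of $2^e$ turns $p(F)+y$ into an element of $V$. This adds nothing if $e=0$, and otherwise adds less than $2^e<4\ell/L\le\alpha\ell/n$, proving the claim. The final value of the counter is then at most:
\[
\load_i(Z',t)+4\alpha\ell+\alpha\ell\le\load_i(Z,t)+\kappa\,\ell_t(Z)\le c_i(t).\qedhere
\]
\end{proof}

\section{Contiguous addresses need almost no extra capacity}
\label{sec:sap}

To apply theorem~\ref{thm:master} to storage allocation, we slice the address space into thin \emph{lanes} and treat each lane as a bank. The preliminary grouping by capacity and size is customary in this area \cite{constantsap,twosap,barrier}. So is the use of the following result of Buchsbaum, Karloff, Kenyon, Reingold and Thorup \cite{dsa}:

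\begin{quote}
\emph{For every $\eps>0$ there is a $\theta>0$ for which the following can be done in polynomial time. Given requests whose total size alive at any time is at most $H$, and each of which has size at most $\theta H$, allocate all of them within an address range of length $(1+\eps/2)H$.}
\end{quote}

Their bound on the length is $(1+O(\theta^{1/7}))H$. We can now prove:

\begin{theorem}
\label{thm:sap}
For every fixed $\eps>0$ there is a polynomial time algorithm that, given an instance of SAP with capacities $c(t)$ and optimal profit $OPT$, finds an allocation for the capacities $(1+\eps)c(t)$ with profit at least $(1-\eps)OPT$.
\end{theorem}

\begin{proof}
Let $u_j=\min_{t\in I_j}c(t)$ be the \emph{bottleneck} of request $j$, so that the capacity constraint reads $h_j+p_j\le u_j$. We can ignore requests with $p_j>u_j$ or $w_j=0$. After rescaling $\eps$, it suffices to assume that $1/\eps$ is an integer no smaller than $7$, and to earn $(1-\eps)^4OPT$ with $h_j+p_j\le(1+7\eps)u_j$ for every accepted $j$. We may use fractional addresses: since sizes are integers, rounding all addresses down at the end keeps the ranges disjoint. Take a rational $\theta\le\eps/2$ as in the result above.

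Let us first reduce to bottlenecks of similar magnitude. Request $j$ has \emph{level} $k$ if $\eps^{-k}\le u_j<\eps^{-k-1}$. For some residue modulo $1/\eps$, the levels with that residue carry at most a fraction $\eps$ of the optimal profit. We try every residue and delete the corresponding requests. The remaining levels form \emph{groups} of consecutive levels. If the lowest level of a group is $k$ and $B=\eps^{-k}$, then its bottlenecks lie in $[B,RB)$ with $R=\eps^{-1/\eps}$, and those of all lower groups are less than $\eps B$.

Suppose that for every group we can earn $(1-\eps)^3$ times its own optimum, with $h_j+p_j\le(1+5\eps)u_j$. Raise the addresses of each group by $2\eps B$. Every request now ends at an address at most $(1+7\eps)u_j\le2u_j$. In particular all lower groups end below $2\eps B$, so different groups do not collide, and the theorem follows. From now on we consider a single group, and choose the unit of size so that $B=1$.

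Next we separate large requests from small ones. Let $\delta_0=1$ and $\delta_{s+1}=\theta\eps\delta_s/2$. For some $s<1/\eps$, the requests with size in $[\delta_{s+1},\delta_s)$ carry at most a fraction $\eps$ of the optimal profit of the group. We try every $s$ and delete those requests. Let $g=\eps\delta_s/2$. Each remaining request is either \emph{large}, with $p_j\ge\delta_s$, or \emph{small}, with $p_j<\theta g$.

We can now define the banked instance. Let $m=\lfloor2R/g\rfloor$ and $\eta=\eps/(8R)$; both are bounded in terms of $\eps$ alone. For $1\le i\le m$, lane $i$ is the address range $[(i-1)g,ig)$, and it is a bank of constant capacity $(1+\eta)g$. It is \emph{admissible} for request $j$ if $ig\le(1+2\eps)u_j$. Request $j$ becomes an item of worth $w_j$, anchored anywhere in $I_j$, all of whose options have interval $I_j$ and profit $w_j$:
\begin{itemize}
\item a small request becomes an item of size $p_j$, which may use any one admissible lane;
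\item a large request becomes an item of size $g$, which may use any $\lceil p_j/g\rceil$ consecutive admissible lanes.
\end{itemize}
Sizes can be made integral by clearing denominators.

Let us show that this instance has a profitable roomy selection. Take an optimal allocation of the remaining requests, stretch the address space by a factor $1+\eps$, and translate it upwards by an amount drawn uniformly from $[0,g)$. Request $j$ now owns a range of length $(1+\eps)p_j$ ending below $(1+\eps)u_j+g$. Since $2g\le\eps\le\eps u_j$, every lane meeting this range is admissible for $j$.

The range of a large request has length at least $p_j+2g$, so it contains $\lceil p_j/g\rceil$ consecutive whole lanes, which we let the request use. The range of a small request lies within a single lane with probability at least $1-2\theta\ge1-\eps$. In that case we let the request use that lane, and otherwise we drop it. For some translation, the resulting selection $Z$ earns at least $(1-\eps)^2$ times the optimum of the group.

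Requests alive at the same time own disjoint ranges, so $\load_i(Z,t)\le g$ for all $i$ and $t$. With $K=0$ this gives $\ell_t(Z)\le mg$, and so $Z$ is $(0,\eta/m)$-roomy. Since $W(Z)=w(Z)$, theorem~\ref{thm:master} finds a feasible selection earning at least $(1-\eps)^3$ times the optimum of the group.

It remains to turn that selection into an allocation. Say that a lane is \emph{blocked} at $t$ if a large request alive at $t$ uses it. Since $\eta<1$ there is only one such request, and the small requests in the lane at $t$ have total size at most $\eta g$. Call a small request an \emph{intruder} if its lane is blocked at some point of its lifetime. An intruder alive at $t$ is also alive at the last time no later than $t$, or at the first time no earlier than $t$, at which its lane is blocked. The intruders alive at any time thus have total size at most $2\eta g$ per lane, and at most $2\eta gm\le\eps/2$ overall. Each has size less than $\theta g\le\theta\eps/2$, so by \cite{dsa} they can all be allocated within $[0,\eps)$.

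Give lane $i$ the addresses from $\eps+(1+\eps)(i-1)g$ to $\eps+(1+\eps)ig$. Place each large request at the bottom of its lanes. Allocate the small requests of each lane, other than the intruders, within the addresses of that lane. This is possible by \cite{dsa}, because $(1+\eps/2)(1+\eta)g\le(1+\eps)g$. These small requests are never alive while their lane is blocked, so no two requests collide. Finally, since $u_j\ge1$, request $j$ ends at an address at most:
\[
\eps+(1+\eps)(1+2\eps)u_j\le(1+5\eps)u_j.\qedhere
\]
\end{proof}

Unless $P=NP$, the running time cannot also be polynomial in $1/\eps$. With unit profits and a small enough $\eps$, such an algorithm would decide whether all requests fit in a memory of given constant capacity, which is strongly NP-complete \cite{gareyjohnson}.

\section{A growing knapsack needs no extra capacity at all}
\label{sec:gik}

In incremental knapsack all inserted items are present at time $T$, which can serve as their anchor. Two obstacles remain. The profits of an item at different times may be arbitrarily far apart, and an optimal solution may leave no room to spare. The first is removed by copying items. The second is removed by creating slack, as in \cite{slack}; here Graham's list scheduling rule \cite{graham} is enough to do so.

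\begin{theorem}
\label{thm:gik}
The generalized incremental knapsack problem admits a PTAS.
\end{theorem}

\begin{proof}
Let $1/\eps\ge2$ be an integer, and let $\Lambda=\eps^{-1/\eps}$. We show how to earn $(1-\eps)^4$ times the optimal profit $OPT$.

A pair $(j,t)$ with $\pi_{jt}>0$ has \emph{level} $k$ if $\eps^{-k}\le\pi_{jt}<\eps^{-k-1}$. As before, we try every residue modulo $1/\eps$ and forbid the pairs whose level has that residue. For some residue this costs at most $\eps\,OPT$. The remaining levels form groups of consecutive levels.

Build a banked instance with one bank, of capacity $c(t)$. It has a \emph{copy} of item $j$ for each group containing some pair $(j,t)$. The copy has size $p_j$ and anchor $T$, and for each such pair it has an option with interval $[t,T]$ and profit $\pi_{jt}$. Its worth is the largest of these profits. Then $W(Z)\le\Lambda\,w(Z)$ for every selection $Z$, and for the right residue there is a feasible selection $Z_0$ with $w(Z_0)\ge(1-\eps)OPT$.

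Let us make $Z_0$ roomy, with $K=1/\eps$. Take its options in order of insertion time, and deal them onto $K$ piles, always adding to a pile of least total size. The options alive at $t$ form a prefix of this order. Let $x_t$ be the least total size of a pile once that prefix has been dealt. At that moment every nonempty pile, without its most recent option, has size at most $x_t$, because it was a smallest pile when that option arrived. Removing at most $K$ options thus leaves a total size of at most $Kx_t$, and so $\ell_t(Z_0)\le Kx_t$.

Obtain $Z$ from $Z_0$ by dropping the least profitable pile, so that $w(Z)\ge(1-\eps)^2OPT$. Dropping options cannot increase the tail, and the dropped options alive at $t$ have total size at least $x_t$. Hence:
\[
\load_1(Z,t)+\frac1K\,\ell_t(Z)\le\big(\load_1(Z_0,t)-x_t\big)+x_t\le c(t).
\]
Thus $Z$ is $(K,1/K)$-roomy. Theorem~\ref{thm:master}, with accuracy $\eps/\Lambda$, finds a feasible selection with profit at least $(1-\eps)w(Z)\ge(1-\eps)^3OPT$.

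This selection may use several copies of the same item. But any two groups are separated by a forbidden level, so the profits of those copies decrease geometrically with ratio at most $\eps$. Keeping only the most profitable copy of each item preserves feasibility and at least a fraction $1-\eps$ of the profit.
\end{proof}

Since the problem is strongly NP-hard \cite{bienstock}, here too a fully polynomial scheme would imply $P=NP$.

\section{Conclusions}
\label{sec:end}

Short subsequences were devised to analyse online paging, but the property that makes them work has little to do with online computation. They tie the activity in a stretch of time to the resources available at the exact moment the stretch ends. Our short intervals share this property, and in offline packing it lets each cut be paid for by the requests that made it necessary, however irregular the capacity. Two problems that had only quasi-polynomial approximation schemes then turn out to have polynomial ones.

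Our results have clear limits. The exponents of the running times are enormous functions of $1/\eps$, so the algorithms are of theoretical interest only. Theorem~\ref{thm:sap} needs its extra capacity to align large requests with the lanes, and it does not improve the known ratios for storage allocation without augmentation.

It would be particularly interesting to avoid losing any profit in theorem~\ref{thm:sap}. At present, if a set of requests fits in a memory of capacity $c$, we can allocate all but a fraction $\eps$ of them (by any chosen weight) in capacity $(1+\eps)c$. Allocating all of them would give a PTAS for dynamic storage allocation, for which \cite{dsa} achieves ratio $2+\eps$. The requests we discard are few in total, but they may be concentrated at a few instants. Can they always be chosen so that their load is small at every instant?

\end{document}
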